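\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}

\title{Phase transitions in the R\'enyi index for matrix product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the function $\psi(\alpha)=\lim n^{-1}\log\tr\rho_n^\alpha$, where $\rho_n$ is the density matrix of $n$ sites on one leg of an injective matrix product state on a ladder. Such a state is one dimensional and gapped, and the replica method treats $\psi$ as analytic. We prove that $\psi$ is always continuously differentiable but need not be analytic. For every $\alpha_0>0$, including the von Neumann point $\alpha_0=1$, we give an example of bond dimension four with a singularity of finite order at $\alpha_0$. When $\alpha_0\le 1/6$ the third derivative does not exist. The examples couple classical signs to free fermions. We analyze them with a family of transfer operators, one for each length scale, and express the singular term through the Airy function.
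\end{abstract}

\section{Introduction}

Let us first recall the pressure of a finite collection of matrices. For real square matrices $A_1,\dots,A_d$ and $p>0$ it is
\begin{equation}\label{eq:classical}
P(p)=\lim_{n\to\infty}\frac1n\log\sum_{i_1\cdots i_n}\|A_{i_1}\cdots A_{i_n}\|^p .
\end{equation}
If $p$ is an even integer then $e^{P(p)}$ is the Perron eigenvalue of a finite matrix built from tensor powers. If the collection is invertible, strongly irreducible and proximal then for every $p>0$ it is an isolated eigenvalue of a transfer operator, and $P$ is real analytic \cite{GL}. Both descriptions are used in \cite{Pi} to study the associated Gibbs states. We are concerned with the noncommutative version of \eqref{eq:classical}, in which the matrices carry two indices and the sum becomes a Schatten norm.

\begin{definition}
A \emph{tensor} is a collection $A^{ij}\in M_\chi(\C)$, $1\le i,j\le d$. For words $I,J$ of length $n$ put $A^{IJ}=A^{i_1j_1}\cdots A^{i_nj_n}$. The tensor is \emph{injective} if for some $r$ the products of length $r$ span $M_\chi(\C)$. It is \emph{normalized} if $\sum A^{ij}(A^{ij})^*=1$ and $\sum (A^{ij})^*\varrho A^{ij}=\varrho$ for some positive definite $\varrho$ of trace one.
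\end{definition}

By Perron--Frobenius theory for positive maps \cite{EH}, an injective tensor can be normalized by a substitution $A^{ij}\mapsto c^{-1}GA^{ij}G^{-1}$. It then defines a pure state on a ladder, with $i$ on one leg and $j$ on the other. This is the unique ground state of a gapped finite range Hamiltonian \cite{FNW}. Its restriction to the first leg is the finitely correlated state with density matrices
\[
\rho_n(I,I')=\sum_J\tr\bigl(\varrho A^{IJ}(A^{I'J})^*\bigr),
\]
and we set
\[
\psi(\alpha)=\lim_{n\to\infty}\frac1n\log\tr\rho_n^\alpha\qquad(\alpha>0).
\]
The R\'enyi entropy per site is $\psi(\alpha)/(1-\alpha)$. Equivalently, $\psi$ is the pressure at inverse temperature $\alpha$ of the entanglement Hamiltonian $-\log\rho_n$, which has been studied for ladders since \cite{Po}. If $A^{ij}=\delta_{ij}A_i$ then $\psi(\alpha)=P(2\alpha)-\alpha P(2)$, with $P$ as in \eqref{eq:classical}.

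For integer $\alpha$ the number $\tr\rho_n^\alpha$ is computed by a transfer matrix of size $\chi^{2\alpha}$. The replica method passes from these values to $\alpha=1$ by analytic continuation. It is therefore natural to ask whether $\psi$ is analytic. We do not know of a formal conjecture, but a positive answer is the usual working assumption, and it is correct in the standard examples. It holds for diagonal tensors under the hypotheses of \cite{GL}. It holds for translation invariant free fermions, where $\psi$ is an integral of $\log(f^\alpha+(1-f)^\alpha)$. The analogous function for a finite range Gibbs state on a chain is analytic by Araki's theorem \cite{Ar}. Chandran, Khemani and Sondhi \cite{CKS} argued that entanglement Hamiltonians can have spurious phase transitions, but for a one dimensional cut they place these at $\alpha=\infty$, by the Peierls--Mermin--Wagner argument.

Transitions at finite $\alpha$ have been found for highly entangled chains, which have no matrix product description of fixed bond dimension \cite{SK}, and numerically for two dimensional cuts \cite{LHD}. Zeros of $\tr\rho^z$ as an obstacle to continuation are studied in \cite{RVJN}. The locality of $\log\rho_n$ is the subject of \cite{CKB}, and recent free fermion examples show that finite size corrections and conditional mutual information can decay as power laws \cite{NL,NZH}; in those examples $\psi$ is still analytic. In the positive direction, Hiai, Mosonyi and Ogawa \cite{HMO} proved the existence of such limits for $\alpha\le1$. They used differentiability as a hypothesis and pointed out that it is hard to verify. We answer the question as follows.

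\begin{theorem}\label{main}
Let $\alpha_0>0$. Put $\beta=3+6\alpha_0$ if $\alpha_0$ is an integer and $\beta=2+6\alpha_0$ otherwise. There is an injective tensor with $d=6$ and $\chi=4$ such that for every polynomial $Q$
\[
\limsup_{\alpha\to\alpha_0}\frac{|\psi(\alpha)-Q(\alpha)|}{|\alpha-\alpha_0|^{\beta}}>0 .
\]
In particular $\psi$ is not $\lceil\beta\rceil$ times differentiable at $\alpha_0$.
\end{theorem}

Thus the entanglement Hamiltonian of a gapped ladder can have a phase transition at any positive temperature. By \cite{Ar}, no finite range Hamiltonian on a chain has the same pressure. For $\alpha_0=1$, no function analytic at $1$ agrees with $\psi$ near $1$. On the other hand theorem \ref{C1} shows that $\psi$ is $C^1$ for every injective tensor, so a transition is never of first order. Letting $\alpha_0\to0$ shows that no class $C^{2+\e}$ contains all the functions $\psi$. We do not know whether $\psi$ is always $C^2$, and we make no claim about generic tensors.

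Theorem \ref{main} is proved in section \ref{sec:transition}. Section \ref{sec:schatten} treats arbitrary injective tensors. In section \ref{sec:ladder} we construct the examples and reduce them to an Ising chain whose interaction is a spectral function of a Laplacian with couplings $\pm1$. Section \ref{sec:transfer} controls this interaction one length scale at a time. The anomalous low energy spectrum of that Laplacian for \emph{independent} signs is known in the physics literature \cite{SP,FJN}, and is related to the band edge problem of \cite{DG}. The idea of obtaining a singularity by integrating over a family of random matrix products goes back to McCoy and Wu \cite{MW}. In our setting the signs are not independent, since their law is determined by the same spectrum, and most of the work goes into controlling this feedback.

\section{Schatten norms of matrix product operators}\label{sec:schatten}

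Fix an injective tensor, not necessarily normalized. Let $M_n$ be the $\chi\times\chi$ block matrix with blocks
\[
M_n^{ab}=\sum_{I,J}(A^{IJ})_{ab}\,|I\rangle\langle J| .
\]
Write $\|T\|_p^p$ for the sum of the $p$-th powers of the singular values of $T$. In this section we prove the following.

\begin{theorem}\label{C1}
The limit $P(p)=\lim n^{-1}\log\|M_n\|_p^p$ exists for all $p>0$. Moreover
\begin{enumerate}
\item $\log\|M_n\|_p^p-nP(p)$ is bounded in $n$, locally uniformly in $p$.
\item For the normalized tensor, $\psi$ exists and $\psi(\alpha)=P(2\alpha)-\alpha P(2)$.
\item $P$ and $\psi$ are continuously differentiable on $(0,\infty)$.
\end{enumerate}
\end{theorem}

Write $T\preceq T'$ if $T=\sum_{j\le k}U_jT'V_j$, where $k$ and the operator norms of $U_j,V_j$ are bounded in terms of the tensor alone. Write $T\approx T'$ if also $T'\preceq T$. Let $\nu(T,t)$ be the number of singular values larger than $e^t$. By Weyl's inequalities $T\preceq T'$ implies
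\begin{equation}\label{eq:count}
\nu(T,t+C)\le C\nu(T',t)\quad\text{for all }t.
\end{equation}
Since $\|T\|_p^p=\int pe^{pt}\nu(T,t)\,dt$, it also implies $\|T\|_p\le C\|T'\|_p$, locally uniformly in $p$. The next lemma is an operator form of the connecting word argument of Feng and Lau \cite{FL}, with connecting words of a fixed length as in the primitivity condition of \cite{Pi}.

\begin{lemma}\label{quasi}
$M_{n+m}\approx M_n\otimes M_m$ for all $n,m\ge1$.
\end{lemma}
\begin{proof}
We have $M_{n+m}^{ab}=\sum_cM_n^{ac}\otimes M_m^{cb}$. Hence $M_{n+m}\preceq M_n\otimes M_m$, and in particular $M_{n+r}\preceq M_n$. Write the matrix units as $E_{ce}=\sum_{|I|=|J|=r}g_{ce}^{IJ}A^{IJ}$. Then
\begin{equation}\label{eq:slice}
M_n^{ac}\otimes M_m^{eb}=\sum_{I,J}g^{IJ}_{ce}\,(1\otimes\langle I|\otimes1)\,M_{n+r+m}^{ab}\,(1\otimes|J\rangle\otimes1).
\end{equation}
Therefore $M_n\otimes M_m\preceq M_{n+r+m}\preceq M_{n+m}$.
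\end{proof}

\begin{proof}[Proof of theorem \ref{C1}]
By the lemma $\log\|M_n\|_p^p$ is additive up to a bounded error. This gives the limit and (1). For a normalized tensor $\rho_n=TT^*$, where $T$ is the row of blocks $\sum_c(\varrho^{1/2})_{ac}M_n^{cb}$, and $T\approx M_n$. Normalization changes $M_n$ by a factor $c^{-n}$ up to $\approx$, and $\tr\rho_n=1$ forces $c^2=e^{P(2)}$. This is (2).

The function $P$ is convex, so for (3) it suffices to exclude $a=P'(p-)<P'(p+)=b$. Let $U_n=\log s$, where the singular value $s$ of $M_n$ is chosen with probability $s^p/\|M_n\|_p^p$. By (1), for fixed $\tau$ and large $n$,
\[
C^{-1}\le e^{-n(P(p+\tau/n)-P(p))}\,\E e^{\tau U_n/n}\le C
\]
with $C$ independent of $\tau$. So $U_n/n$ is tight, and each limit law $\mu$ satisfies $C^{-1}\le\int e^{\tau(x-b)}d\mu\le C$ for all $\tau>0$. Letting $\tau\to\infty$ gives $\mu\{b\}\ge C^{-1}$. Likewise $\mu\{a\}\ge C^{-1}$.

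Fix $K$ and pass to a subsequence of $n$ along which $U_{jn}/(jn)$ has a limit law $\mu_j$ for each $j\le K$. If $\mathcal E$ is an independent standard exponential variable then $U_n-\mathcal E/p$ has density $pe^{pt}\nu(M_n,t)/\|M_n\|_p^p$. The variable attached in this way to $M_n\otimes M_m$ is $U_n+U_m'-\mathcal E/p$, with independent summands. Apply \eqref{eq:count} and lemma \ref{quasi}, and divide by $Kn$. The bounded shifts and $\mathcal E$ disappear in the limit. We find that $\mu_K$ dominates $c$ times the law of $(jV+(K-j)V')/K$, where $V\sim\mu_j$ and $V'\sim\mu_{K-j}$ are independent and $c>0$ does not depend on $j$ or $K$. Thus $\mu_K$ has mass at least $cC^{-2}$ at each point $(jb+(K-j)a)/K$ with $0<j<K$. This is impossible for large $K$.
\end{proof}

\section{A ladder with couplings of both signs}\label{sec:ladder}

We now construct the examples. Put $p_0=2\alpha_0$ and let $\kappa>0$ be small. From here on $C,c$ denote positive constants which depend only on $p_0$, and $C_R$ may also depend on $R$. Index $2\times2$ matrices by $\{0,1\}$ and set
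\[
T^{00}=E_{00},\qquad T^{10}=E_{01},\qquad T^{01}=E_{10},\qquad T^{11}=1 .
\]
A site carries a pair $(f,i)\in\{1,2,3\}\times\{0,1\}$. For $f=1,2$ put $\sigma(f)=1$ and $v_f=2^{-1/p_0}$. Put $\sigma(3)=-1$ and $v_3=1$. The tensor is
\begin{equation}\label{eq:tensor}
A^{(f,i),(f',i')}=\delta_{ff'}\,v_f\bigl(T^{i0}\otimes T^{i'0}+\kappa\,\sigma(f)\,T^{i1}\otimes T^{i'1}\bigr).
\end{equation}

From now on a word is a sequence $w=\sigma_1\cdots\sigma_n$ of signs. We write $S_j=\sigma_1+\dots+\sigma_j$ and $S(w)=S_n$. Let $\sigma$ be the diagonal matrix with these entries, and let $\Delta_n$ be the $n\times n$ tridiagonal matrix with $2$ on the diagonal and $-1$ next to it. The eigenvalues $x_1,\dots,x_n$ of $\sigma\Delta_n$ are real and satisfy $0<|x_k|<4$.

\begin{proposition}\label{model}
The tensor \eqref{eq:tensor} is injective. If $p=p_0(1+\eta)$ and $h=\vartheta\eta$, where $\vartheta=-\frac12\log2$, then
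\[
P(p)=h+\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}e^{hS(w)}\prod_{k=1}^n\bigl(1+|\kappa x_k|^p\bigr).
\]
\end{proposition}
\begin{proof}
Both signs occur, so the span of the tensor contains each of the two summands in \eqref{eq:tensor}. The matrices $T^{i0}\otimes T^{i'0}$ are the matrix units $|00\rangle\langle z|$, and the matrices $T^{i1}\otimes T^{i'1}$ map $|00\rangle$ to the four basis vectors. Hence products of length two span $M_4(\C)$.

Let $\nabla$ be the matrix with rows $1,\dots,n$ and columns $0,\dots,n$ whose nonzero entries are $\nabla_{j,j-1}=\nabla_{jj}=1$. Describe a set of rows by indicators $b_j$ and a set of columns by indicators $i_j$. The corresponding minor counts the matchings of each chosen row $j$ to a chosen column $j-1$ or $j$. No signs appear, because these matchings preserve order. Let $a_j\in\{0,1\}$ record whether column $j$ is matched to row $j+1$. The conditions are $a_0=i_0$, $a_n=0$ and $b_j-a_{j-1}=i_j-a_j\in\{0,1\}$. So the minor equals $(T^{i_1b_1}\cdots T^{i_nb_n})_{i_00}$.

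Put $K_w=\nabla^T\sigma\nabla$ and $\Gamma(K)=\bigoplus_k\wedge^kK$. By the Cauchy--Binet formula, the four blocks $M_n^{(i_0i_0'),(00)}$ are the four blocks of
\[
G_n=\bigoplus_{f_1\cdots f_n}v_{f_1}\cdots v_{f_n}\,\Gamma(\kappa K_{\sigma(f_1)\cdots\sigma(f_n)}).
\]
By \eqref{eq:slice} with $m=0$ we have $M_n\preceq G_{n+2}\preceq M_{n+2}\preceq M_n$. So $P$ can be computed from $G_n$. The matrix $K_w$ is symmetric. Its eigenvalues are $0,x_1,\dots,x_n$, because $\nabla\nabla^T$ is conjugate to $\Delta_n$ by a diagonal matrix. Hence $\|\Gamma(\kappa K_w)\|_p^p=\prod_k(1+|\kappa x_k|^p)$. Finally, summing $v_f^p$ gives the weight $2^{-\eta}=e^{2h}$ to a plus sign and the weight $1$ to a minus sign.
\end{proof}

We decompose the product according to the size of the eigenvalues. For $y>0$ define
\[
\Lambda_y(w)=\sum_k\log\Bigl(1+\frac{y^2}{x_k^2}\Bigr),\qquad N_y(w)=\frac y2\,\frac{\partial\Lambda_y}{\partial y}=\sum_k\frac{y^2}{x_k^2+y^2}.
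\]
Both increase with $y$. For a function $F$ of words which vanishes on the empty word put
\begin{align*}
\partial F(u,v)&=F(uv)-F(u)-F(v),\\
\partial^2F(u,w,v)&=F(uwv)-F(uw)-F(wv)+F(w).
\end{align*}
Let $w^-$ be $w$ without its last letter, and put $\|S\|^2=n^{-1}\sum_{j=1}^nS_j^2$. The following lemma is proved in the appendix.

\begin{lemma}\label{spectral}
\begin{enumerate}
\item $\Lambda_y(uv)\ge\Lambda_y(u^-)+\Lambda_y(v)$ for nonempty $u$ and any $v$.
\item $|\partial N_y|\le4$ and $|\partial^2N_y(u,w,v)|\le12e^{-\Lambda_y(w)/2}$.
\item If $|w|=|w'|=n$ then $|N_y(w)^{1/2}-N_y(w')^{1/2}|\le2yn\|S-S'\|$. Also $N_y(w)\le4+16yn\|S\|$.
\item For every nonzero real $\phi$ with $\phi_0=\phi_{n+1}=0$,
\[
\Lambda_y(w)\ge\log\biggl(1+y^2\Bigl(\frac{\sum_j\sigma_j\phi_j^2}{\sum_j(\phi_{j+1}-\phi_j)^2}\Bigr)^2\biggr).
\]
\end{enumerate}
\end{lemma}

Since $\cosh\sqrt{\cdot}$ is convex, any law on words of length $n$ satisfies
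\begin{equation}\label{eq:jensen}
\E e^{t\|S\|}\le2\max_{j\le n}\E\cosh(tS_j).
\end{equation}

Put $\lambda=\kappa^{p_0/2}$. Let $p=p_0(1+\eta)$ with $\eta$ complex and $|\eta|\le\frac12$. Apply Cauchy's formula to $\zeta\mapsto\log(1+\kappa^p\zeta^{p/2})$ on the disc $|\zeta|\le64$ slit along the negative axis. For small $\kappa$ and $0<|x|<4$ this gives
\begin{equation}\label{eq:cauchy}
\log(1+|\kappa x|^p)=\sum_{j\ge0}q_j(\eta)x^{2j}+\int_0^8W_\eta(s)\,\frac{s^2}{x^2+s^2}\,\frac{ds}s .
\end{equation}
The series comes from the circle, so $|q_j|\le C\lambda64^{-j}$. The slit contributes
\begin{equation}\label{eq:W}
W_\eta(s)=-\frac1{\pi i}\log\frac{1+(\kappa s)^pe^{i\pi p/2}}{1+(\kappa s)^pe^{-i\pi p/2}}
=-\frac2\pi\sin\Bigl(\frac{\pi p}2\Bigr)(\kappa s)^p\bigl(1+O(|(\kappa s)^p|)\bigr).
\end{equation}
In particular $|W_\eta(s)|\le C\lambda s^{p_0/2}$. We now treat $h$ and $\eta$ as independent, write $\xi=(h,\eta)$, and for $0\le y\le8$ define the truncated energy
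\[
H_{y,\xi}(w)=hS(w)+\sum_{j\ge0}q_j(\eta)\tr(\sigma\Delta_n)^{2j}+\int_y^8W_\eta(s)N_s(w)\,\frac{ds}s .
\]
It is holomorphic in $\xi$ and real for real $\xi$. The difference $H_{y,\xi}-hS$ is invariant under $w\mapsto-w$. We have
\begin{gather}
|H_{y,\xi}(w)-hS(w)|\le C\lambda|w|,\qquad |H_{y,\xi}-H_{Y,\xi}|\le C\lambda N_Y\quad(y\le Y),\label{eq:H1}\\
|\partial H_{y,\xi}|\le C\lambda,\qquad|\partial^2H_{y,\xi}(u,w,v)|\le C\lambda\bigl(2^{-|w|}+e^{-\Lambda_y(w)/2}\bigr).\label{eq:H2}
\end{gather}
For the integral these bounds follow from lemma \ref{spectral}(2) and monotonicity in $s$. For the series, expand the trace over closed paths of length $2j$. Only paths which visit both $u$ and $v$ contribute to $\partial$ or $\partial^2$. Their total absolute weight is at most $2j16^j$, and for $\partial^2$ there are none unless $j>|w|$.

For real $\xi$ let $Z_n(y,\xi)=\sum_{|w|=n}e^{H_{y,\xi}(w)}$, and let $\E_{n,y,\xi}$ be expectation under the corresponding Gibbs law. By \eqref{eq:H2} the pressure $P_y(\xi)=\lim n^{-1}\log Z_n$ exists and
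\begin{equation}\label{eq:Z}
|\log Z_n(y,\xi)-nP_y(\xi)|\le C\lambda .
\end{equation}
The same bound gives the following \emph{factorization property}. If a word with the Gibbs law is cut into $m$ consecutive pieces, then their joint law has density between $e^{-Cm\lambda}$ and $e^{Cm\lambda}$ with respect to the product of the Gibbs laws of their lengths. Differentiating $\log Z_n$ in $y$ gives
\begin{equation}\label{eq:FH}
P_y(\xi)-P_Y(\xi)=\lim_{n\to\infty}\int_y^YW_\eta(s)\,\frac{\E_{n,s,\xi}N_s}{n}\,\frac{ds}s .
\end{equation}
Finally, proposition \ref{model} and \eqref{eq:cauchy} give
\begin{equation}\label{eq:reduction}
P(p_0(1+\eta))=\vartheta\eta+P_0(\vartheta\eta,\eta).
\end{equation}

\section{Transfer operators and truncated pressures}\label{sec:transfer}

The energy $H_{y,\xi}$ has an effective range of order $y^{-2/3}$, and sums of signs over that length fluctuate by about $y^{-1/3}$. This suggests that $P_y$ is analytic for $|\xi|$ up to order $y^{1/3}$. The purpose of this section is to prove it, with constants independent of $y$.

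\begin{theorem}\label{uniform}
There is $c_1>0$, depending only on $p_0$, such that the following hold for small $\kappa$.
\begin{enumerate}
\item Let $0<y\le8$ and $\Omega_y=\{\xi\in\C^2:|h|,|\eta|<c_1y^{1/3}\}$. The limit $F_y(\xi)=\lim n^{-1}\E_{n,y,\xi}N_y$ exists for real $\xi\in\Omega_y$. Both $P_y$ and $F_y$ extend holomorphically to $\Omega_y$, and $|F_y|\le Cy^{2/3}$ there.
\item Let $R\ge1$, let $\kappa$ be small in terms of $R$, and let $0<Y\le8$. There are real numbers $a,b$ such that
\begin{equation}\label{eq:gauss}
\bigl|\log Z_n(y,\xi)-n(b+a\eta+\log\cosh h)\bigr|\le C_R\lambda^{1/3}
\end{equation}
for all $0\le y\le Y$, all $n\le RY^{-2/3}$ and all real $|h|,|\eta|\le\min\{RY^{1/3},\frac14\}$.
\end{enumerate}
\end{theorem}

The two parts are proved together by induction on the scale. Put $\ell=\ell(y)=3\lceil400y^{-2/3}\rceil$. Then $\ell\ge300$ and $1200\le\ell y^{2/3}\le1212$.

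\begin{definition}
We call $y\in(0,8]$ \emph{regular} if there are real $a,b$ for which the left side of \eqref{eq:gauss} is at most $1/100$ for all $n\le\ell$ and all real $|h|,|\eta|\le4/\sqrt\ell$.
\end{definition}

\begin{lemma}\label{operator}
There is $c_1\in(0,\frac18)$ such that, for small $\kappa$, theorem \ref{uniform}(1) holds at every regular $y$. Moreover $|P_y(\xi)-P_y(0)-a\eta|\le Cy^{2/3}$ on $\Omega_y$.
\end{lemma}
\begin{proof}
Call a word of length $\ell$ a \emph{block}. Let $B$ be a random block with the Gibbs law for $H_{y,0}$.

\emph{Moments.} Put $X=\partial_\eta H_{y,\xi}(B)|_{\xi=0}-\ell a$. By \eqref{eq:H1} and Cauchy's estimate, for $|\eta|\le\frac14$,
\begin{equation}\label{eq:taylor}
H_{y,\xi}(B)-H_{y,0}(B)-\ell a\eta=hS(B)+\eta X+O(\lambda\ell|\eta|^2).
\end{equation}
Regularity therefore gives $\E e^{\pm X/\sqrt\ell}\le C$. With factorization it also gives $\E e^{\pm S_j/\sqrt\ell}\le C$ for $j\le\ell$. By lemma \ref{spectral}(3) and \eqref{eq:jensen},
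\begin{equation}\label{eq:moments}
\E e^{c\mathcal M}\le C,\qquad\text{where }\mathcal M=1+N_y(B)+(|S(B)|+|X|)/\sqrt\ell .
\end{equation}

\emph{Contraction.} Put $\tau(B)=\max\{\frac12,e^{-\Lambda_y(B^-)/2}\}$. We claim that $\E\tau(B)\le1-c$. Cut $B$ into three pieces of length $k=\ell/3$. By factorization it is enough to show that $\tau=\frac12$ with probability at least $c$ when the pieces are independent. Let $S'$ be the sum of the middle piece. Regularity gives $\E e^{S'/\sqrt k}\ge e^{0.4}$ and $\E e^{2S'/\sqrt k}\le e^{2.1}$. By the Paley--Zygmund inequality, $S'\ge\sqrt k/5$ with probability at least $c$.

Apply lemma \ref{spectral}(4) to $B^-$ with $\phi_j=\min\{j/k,\,1,\,3-j/k\}$. The denominator is $2/k$. The numerator is $S'$ plus an independent symmetric variable. So with probability at least $c/2$ the quotient is at least $k^{3/2}/10\ge800/y$, and then $\tau=\frac12$. This proves the claim.

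\emph{The operator.} Consider the finite concatenations of blocks, including the empty word $\emptyset$, and extend $\tau$ multiplicatively to them. For a complex function $f$ on this set define
\[
[f]=\sup_{u,w}\frac{|f(uw)-f(w)|}{\tau(w)},\qquad\|f\|=|f(\emptyset)|+[f]\ \ge\ \sup|f| .
\]
The functions of finite norm form a Banach space in which $\|fg\|\le3\|f\|\|g\|$. The operator $\LL_0f(u)=\E f(uB)$ fixes the constants and satisfies $[\LL_0f]\le(1-c)[f]$. Also $|\LL_0f(\emptyset)-f(\emptyset)|\le[f]$. Hence $\|\LL_0^m-\Pi\|\le C(1-c)^m$, where $\Pi$ is a projection onto the constants.

Let $\xi$ and $t$ be complex with $|h|,|\eta|\le\e/\sqrt\ell$ and $|t|\le\e$. Put $H'=H_{y,\xi}+tN_y$ and define
\[
\LL f(u)=\E\bigl[\omega(B)\,e^{\partial H'(u,B)}f(uB)\bigr],\qquad\omega=\exp(H'-H_{y,0}-\ell a\eta).
\]
The sum of the terms $H'(B_i)+\partial H'(B_1\cdots B_{i-1},B_i)$ is $H'(B_1\cdots B_m)$, so
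\begin{equation}\label{eq:iterate}
\sum_{|w|=m\ell}e^{H'(w)}=\bigl(Z_\ell(y,0)e^{\ell a\eta}\bigr)^m\,\LL^m1(\emptyset).
\end{equation}
Observe that $\partial H'(uw,B)-\partial H'(w,B)=\partial^2H'(u,w,B)$. Lemma \ref{spectral}(1) gives $e^{-\Lambda_y(w)/2}\le\tau(w)$, and clearly $2^{-|w|}\le\tau(w)$. So \eqref{eq:H2} and lemma \ref{spectral}(2) give $\|\partial H'(\cdot,B)\|\le C(\lambda+\e)$ for every block. By \eqref{eq:taylor} and \eqref{eq:moments}, for small $\e$ and $\lambda$,
\[
\E|\omega-1|\le\E(e^{\e\mathcal M}-1)\le C\e .
\]
Since $\|f(\,\cdot\,B)\|\le2\|f\|$, it follows that $\|\LL-\LL_0\|\le C(\lambda+\e)$.

We now use the perturbation theory of a simple isolated eigenvalue \cite{Ka}. The resolvent bounds for $\LL_0$ depend only on $C$ and $c$. So for $\e$ and $\lambda$ small in terms of $p_0$ alone, $\LL$ has a simple leading eigenvalue $\zeta(\xi,t)$. It is holomorphic, $|\zeta-1|<\frac12$, and $\zeta^{-m}\LL^m1(\emptyset)$ has a nonzero limit. By \eqref{eq:iterate}, for real parameters the pressure of $H'$ is
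\[
a\eta+\ell^{-1}\bigl(\log Z_\ell(y,0)+\log\zeta(\xi,t)\bigr).
\]
Setting $t=0$ gives the assertions about $P_y$. By convexity in $t$, the limit $F_y$ exists and equals $\ell^{-1}\partial_t\log\zeta(\xi,0)$. Cauchy's estimate bounds this by $C/\ell$. Take $c_1=\e/35$.
\end{proof}

\begin{lemma}\label{step}
Let $R\ge1$, let $L=(8R/c_1)^3$, and let $\kappa$ be small in terms of $R$. If every $s$ with $LY\le s\le8$ is regular, then theorem \ref{uniform}(2) holds for $Y$.
\end{lemma}
\begin{proof}
If $LY>8$ then $n\le C_R$, and \eqref{eq:gauss} follows from \eqref{eq:H1} with $a=0$ and $b=\log2$. So suppose that $Y'=LY\le8$. By \eqref{eq:FH} and lemma \ref{operator}, for real $\xi\in\Omega_{Y'}$,
\[
P_{Y'}(\xi)-\log(2\cosh h)=\bigl(P_8(\xi)-\log(2\cosh h)\bigr)+\int_{Y'}^8W_\eta(s)F_s(\xi)\,\frac{ds}s .
\]
We bound second derivatives on the real part of $\frac12\Omega_{Y'}$. Those of $W_\eta(s)F_s(\xi)$ are at most $C\lambda s^{p_0/2}$ by Cauchy's estimate, and this bound is integrable. The first term on the right is $O(\lambda)$ by \eqref{eq:H1}. Its third derivatives are bounded on $\frac34\Omega_8$ by lemma \ref{operator}. Differences with step $\lambda^{1/3}$ show that its second derivatives are $O(\lambda^{1/3})$. All terms are even in $h$, so
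\[
P_{Y'}(\xi)=b+a\eta+\log\cosh h+O(\lambda^{1/3}|\xi|^2)\qquad(|h|,|\eta|\le4RY^{1/3}).
\]
By \eqref{eq:Z}, the estimate \eqref{eq:gauss} holds with $y=Y'$ on this larger square.

Now let $n\le RY^{-2/3}$ and $|h|,|\eta|\le RY^{1/3}$. Shifting $h$ by $\pm Y^{1/3}$ and using factorization gives $\E_{n,Y',\xi}\cosh(Y^{1/3}S_j)\le C_R$ for $j\le n$. Lemma \ref{spectral}(3) gives $N_{Y'}\le4+16LR\,Y^{1/3}\|S\|$. By \eqref{eq:jensen} there is $\e_R>0$ with $\E_{n,Y',\xi}\,e^{\e_RN_{Y'}}\le C_R$. For $y\le Y$,
\[
Z_n(y,\xi)/Z_n(Y',\xi)=\E_{n,Y',\xi}\,e^{H_{y,\xi}-H_{Y',\xi}},
\]
and the exponent is at most $C\lambda N_{Y'}$ in modulus. Once $C\lambda\le\e_R$, Jensen's inequality bounds the logarithm of this ratio by $C_R\lambda$ in modulus.
\end{proof}

\begin{proof}[Proof of theorem \ref{uniform}]
Take $R=1212$, and $\kappa$ so small that both lemmas apply and $C_R\lambda^{1/3}\le1/100$. Lemma \ref{step} with $Y=y$ shows that $y$ is regular if every $s$ with $Ly\le s\le8$ is. This hypothesis is empty for $y>8/L$. By induction on $m$, every $y\in(8L^{-m},8]$ is regular. Lemma \ref{operator} now gives (1), and lemma \ref{step} gives (2) for every $R$.
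\end{proof}

\section{The phase transition}\label{sec:transition}

In this section we prove theorem \ref{main}. We first find the scaling limit of the integrand in \eqref{eq:FH}. For real $x$ define
\[
\Phi(x)=-2^{-1/3}\re\frac{\Ai'}{\Ai}(2^{2/3}ix),\qquad\NN(x)=\tfrac23\Phi(x)-\tfrac13x\Phi'(x).
\]
The following lemma about independent signs is proved in the appendix.

\begin{lemma}\label{airy}
\begin{enumerate}
\item There are $b_m>0$ with $\sum b_m^{-2}<\infty$ such that
\[
\Phi(x)=\Phi(0)+\sum_{m\ge1}\frac{x^2}{2b_m(x^2+b_m^2)}.
\]
In particular $\Phi$ and $\NN$ are even, real analytic and $O(1+|x|)$.
\item Let the signs be independent with mean $\bar\sigma$. If $y\to0$ and $\bar\sigma y^{-1/3}\to x$ then $y^{-2/3}\lim_nn^{-1}\E N_y\to\NN(x)$.
\end{enumerate}
\end{lemma}

For real $\xi$ let $F_s^+(\xi)$ and $F_s^-(\xi)$ be the upper and lower limits of $n^{-1}\E_{n,s,\xi}N_s$. Cut a long word into pieces of length $n$. Factorization and $|\partial N_s|\le4$ show that for every $n$
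\begin{equation}\label{eq:blocks}
e^{-C\lambda}\E_{n,s,\xi}N_s-4\le nF_s^-(\xi)\le nF_s^+(\xi)\le e^{C\lambda}\E_{n,s,\xi}N_s+4 .
\end{equation}

\begin{proposition}\label{scaling}
As $(s,\kappa)\to(0,0)$, $s^{-2/3}F_s^\pm(s^{1/3}x,s^{1/3}x')\to\NN(x)$ uniformly for $(x,x')$ in bounded subsets of $\mathbb R^2$.
\end{proposition}
\begin{proof}
We work along a sequence on which $hs^{-1/3}\to x$ and $\eta s^{-1/3}$ is bounded. Fix $T\ge1$ and put $n=\lfloor Ts^{-2/3}\rfloor$. Apply theorem \ref{uniform}(2) with $y=Y=s$ and $R$ large. For each real $u$, uniformly in $j\le n$,
\[
\log\E_{j,s,\xi}\,e^{us^{1/3}S_j}=js^{2/3}(xu+u^2/2)+o(1).
\]
Since $\lambda\to0$, factorization shows that the finite dimensional distributions of $t\mapsto s^{1/3}S_{\lfloor ts^{-2/3}\rfloor}$ converge, with their moments, to those of Brownian motion with drift $x$. It also shows that increments over times at most $\delta$ have second moments at most $\delta+x^2\delta^2+o(1)$, uniformly. The same statements hold for a word $w'$ of independent signs with mean $\tanh h$.

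Couple the two words so that their rescaled walks differ by $o(1)$ in $L^2$ at the multiples of $\delta$, and let $\delta\to0$ slowly. Then $s^{2/3}\E\|S-S'\|^2\to0$. By lemma \ref{spectral}(3), $\E N_s(w')$ is bounded and $\E N_s(w)-\E N_s(w')\to0$. Inequality \eqref{eq:blocks} also holds for independent signs, with $\lambda=0$. Combining its two versions with lemma \ref{airy}(2) gives $\limsup|s^{-2/3}F_s^\pm(\xi)-\NN(x)|\le8/T$. Now let $T\to\infty$.
\end{proof}

It remains to integrate over the scales and to check that their contributions do not cancel.

\begin{proof}[Proof of theorem \ref{main}]
Let $\iota=1$ if $\alpha_0$ is an integer and $\iota=0$ otherwise, so that $\beta=3p_0+2+\iota$. Put $\Psi(\eta)=P_0(\vartheta\eta,\eta)$. By theorem \ref{C1} and \eqref{eq:reduction}, $\Psi(\eta)$ differs from $\psi(\alpha_0(1+\eta))$ by an affine function.

Fix an integer $k$ with $2k>3p_0+2$. For $1\le j\le k+1$ let $\omega_j=\prod_{j'\ne j}(j^2-j'^2)^{-1}$, the product being over $1\le j'\le k+1$. These are the weights of the divided difference at the nodes $j^2$, so
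\begin{equation}\label{eq:divided}
\sum_j\omega_jj^{2m}=0\quad(0\le m<k),\qquad\sum_j\frac{\omega_j}{j^2+t^2}=\frac{(-1)^k}{\prod_j(j^2+t^2)}.
\end{equation}
The functional
\[
\DD_\delta f=\frac12\sum_j\omega_jj^{-\iota}\bigl(f(j\delta)+(-1)^\iota f(-j\delta)\bigr)
\]
annihilates polynomials of degree less than $2k+\iota$, and $2k+\iota>\beta$. If the theorem failed we would have $\DD_\delta\Psi=o(\delta^\beta)$. So it suffices to prove that for small $\kappa$
\begin{equation}\label{eq:goal}
\liminf_{\delta\to0}\delta^{-\beta}|\DD_\delta\Psi|>0 .
\end{equation}

We first identify the amplitude. Put $J(t)=t^{2/3}\sum_j\omega_j\Phi(\vartheta jt^{-1/3})$. By lemma \ref{airy}(1) and \eqref{eq:divided}, $J$ has the strict sign $(-1)^{k+1}$ on $(0,\infty)$. Also
\[
tJ'(t)=t^{2/3}\sum_j\omega_j\NN(\vartheta jt^{-1/3}).
\]
Both $J$ and $tJ'$ are $O(t^{1/3})$ at zero and $O(t^{(2-2k)/3})$ at infinity. Hence
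\[
\mathcal A:=\int_0^\infty t^{p_0}J'(t)\,dt=-p_0\int_0^\infty t^{p_0-1}J(t)\,dt\ne0,
\]
and both integrals converge absolutely.

Next we record what \eqref{eq:W} gives for fixed $\kappa$. There is $s_0=s_0(\kappa)\in(0,8]$ such that
\begin{equation}\label{eq:Wbound}
|W_\eta(s)|\le C(\kappa s)^{p_0}s^{\iota/3}\qquad(s\le s_0,\ |\eta|\le c_1s^{1/3}).
\end{equation}
As $s\to0$ with $\eta=O(s^{1/3})$,
\begin{equation}\label{eq:Wlimit}
W_\eta(s)=u\,(\kappa s)^{p_0}\eta^\iota(1+o(1)).
\end{equation}
Here $u=-\frac2\pi\sin(\pi\alpha_0)$ if $\iota=0$ and $u=-(-1)^{\alpha_0}p_0$ if $\iota=1$. In both cases $u\neq0$.

Let $R\ge(2(k+1)/c_1)^3$. Along the line $\xi=(\vartheta\eta,\eta)$ write
\[
\Psi=P_{s_0}+(P_{R\delta^3}-P_{s_0})+(P_0-P_{\delta^3/R})+(P_{\delta^3/R}-P_{R\delta^3}).
\]
We apply $\DD_\delta$ to each term, divide by $\kappa^{p_0}\delta^\beta$, and let $\delta\to0$.

\emph{First term.} It is holomorphic near $0$ by theorem \ref{uniform}(1), so its contribution tends to zero.

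\emph{Second term.} For $R\delta^3\le s\le s_0$ the function $\eta\mapsto W_\eta(s)F_s(\vartheta\eta,\eta)$ is holomorphic on a disc of radius $c_1s^{1/3}\ge2(k+1)\delta$. By \eqref{eq:Wbound}, theorem \ref{uniform}(1) and Cauchy's estimate, its image under $\DD_\delta$ is at most
\[
C(\kappa s)^{p_0}s^{(2+\iota)/3}(\delta s^{-1/3})^{2k+\iota}
\]
in modulus. Integrating as in \eqref{eq:FH} bounds the contribution by $CR^{p_0+(2-2k)/3}$.

\emph{Third term.} Let $\eta=\pm j\delta$, $s\le\delta^3$ and $n=\lfloor\delta^{-2}\rfloor$. Theorem \ref{uniform}(2), with $Y=\delta^3$ and with $k+3$ in place of $R$, gives $\E_{n,s,\xi}\cosh(\delta S_i)\le C$ for $i\le n$. By lemma \ref{spectral}(3) and \eqref{eq:jensen}, $\E_{n,s,\xi}N_s\le\E_{n,s,\xi}N_{\delta^3}\le C$. So $F_s^+(\xi)\le C\delta^2$ by \eqref{eq:blocks}. Also $|W_\eta(s)|\le C\delta^\iota(\kappa s)^p$. Thus \eqref{eq:FH} bounds the term by $C\delta^{2+\iota}(\kappa\delta^3/R)^p$. Since $p-p_0=O(\delta)$, the contribution has upper limit at most $CR^{-p_0}$ in modulus.

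\emph{Fourth term.} Substitute $s=\delta^3t$ in \eqref{eq:FH}, and use \eqref{eq:Wlimit}, proposition \ref{scaling} and Fatou's lemma. The upper and lower limits of the contribution differ from
\[
u\int_{1/R}^Rt^{p_0}J'(t)\,dt
\]
by an amount which, for fixed $R$, tends to zero with $\kappa$.

The constants $C$ above depend on neither $R$ nor $\kappa$. Choose $R$ so that the second and third contributions, together with the omitted tails of $u\mathcal A$, total less than $|u\mathcal A|/4$. Then choose $\kappa$ so that the error in the fourth is less than $|u\mathcal A|/4$. We obtain
\[
\liminf_{\delta\to0}\delta^{-\beta}|\DD_\delta\Psi|\ge\tfrac12\kappa^{p_0}|u\mathcal A|>0,
\]
which is \eqref{eq:goal}.
\end{proof}

\section{Appendix}

This appendix contains the two computations used above, both of which concern the matrices $\sigma\Delta_n$. The numbers $\theta_k=1/x_k$ are the eigenvalues of the quadratic form $\sum_j\sigma_j\phi_j^2$ relative to the form $\sum_{j=0}^n(\phi_{j+1}-\phi_j)^2$, where $\phi_0=\phi_{n+1}=0$. Put $D(w)=\det(\Delta_n-iy\sigma)$ and $D(\emptyset)=1$. Since $\det\Delta_n=n+1$,
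\begin{equation}\label{eq:det}
|D(w)|=(n+1)e^{\Lambda_y(w)/2}.
\end{equation}
The ratios $r_j=D(\sigma_1\cdots\sigma_j)/D(\sigma_1\cdots\sigma_{j-1})$ satisfy
\begin{equation}\label{eq:riccati}
r_1=2-iy\sigma_1,\qquad r_j=2-iy\sigma_j-1/r_{j-1}.
\end{equation}
By induction $\re r_j\ge(j+1)/j$.

\begin{proof}[Proof of lemma \ref{spectral}]
Part (4) holds because the quotient is at most $\max|\theta_k|$ in modulus.

Requiring $\phi$ to vanish at the last letter of $u$ splits the two forms for $uv$ into those for $u^-$ and $v$. Cauchy interlacing now gives (1). It also shows that this restriction changes $\sum_kf(\theta_k)$ by at most the total variation of $f$, whenever $f(0)=0$. Comparing $u$ with $u^-$ in the same way, we see that $|\partial\sum_kf(\theta_k)|$ is at most twice that variation. The functions $f$ which give $N_y$ and $y\,\partial N_y/\partial y$ both have variation $2$. So for each of these two quantities $|\partial|\le4$ and $|\partial^2|\le8$.

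To finish (2) we may assume that $u,w,v$ are nonempty and that $\Lambda=\Lambda_y(w)\ge\log2$. Let ${}^-v$ be $v$ without its first letter. Expansion along a cut gives $D(uv)=D(u)D(v)-D(u^-)D({}^-v)$. Using this at both ends of $w$, together with the continuant identity $D({}^-w)D(w^-)-D(w)D({}^-w^-)=1$ (in which $D({}^-w^-)=0$ if $|w|=1$), we get
\[
\frac{D(uwv)D(w)}{D(uw)D(wv)}=1-g_y,\qquad g_y=\frac{D(u^-)}{D(uw)}\cdot\frac{D({}^-v)}{D(wv)}.
\]
Now
\[
\frac{D(uw)}{D(u^-)}=D(w)\Bigl(\frac{D(u)}{D(u^-)}-\frac{D({}^-w)}{D(w)}\Bigr).
\]
Apply the bound on $\re r_j$ to $u$ and to the reversal of $w$. It shows that the bracket has real part at least $1/(|w|+1)$. By \eqref{eq:det} the product has modulus at least $e^{\Lambda/2}$. The second factor of $g_y$ is treated symmetrically, so $|g_y|\le e^{-\Lambda}$.

Put $G(t)=\log|1-g_{ye^t}|$. By \eqref{eq:det}, $G'(t)=\partial^2N_{ye^t}(u,w,v)$, and so $|G''|\le8$. Since $\Lambda_y(w)$ increases with $y$, we have $|G(t)|\le2e^{-\Lambda}$ for $t\ge0$. Taylor's formula with step $e^{-\Lambda/2}$ gives $|G'(0)|\le8e^{-\Lambda/2}$. This proves (2).

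For (3) take the increments $\phi_{j+1}-\phi_j$ as coordinates. They range over the vectors of sum zero in $\mathbb R^{n+1}$. The $\theta_k$ become the eigenvalues of the compression to this subspace of the matrix $(S_{\min(j,j')})_{0\le j,j'\le n}$, where $S_0=0$. Adding a constant to all the $S_j$ does not change the compression. The squared Hilbert--Schmidt norm of any matrix $(t_{\min(j,j')})$ is at most $2(n+1)\sum t_j^2$. The map $t\mapsto t/\sqrt{1+t^2}$ is $1$-Lipschitz, so the Hoffman--Wielandt inequality gives the first assertion.

For the second, cut $w$ into $m\le n$ pieces of length at most $2n/m$. On each piece use $N_y\le y^2\sum\theta_k^2$ and the Hilbert--Schmidt bound, with the partial sums of the whole word. Each $S_j$ appears for at most two pieces, so
\[
N_y(w)\le4m+12(yn\|S\|)^2/m .
\]
Take $m=\lceil yn\|S\|\rceil$ if this is at most $n$. Otherwise use $N_y\le n$.
\end{proof}

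The second proof follows the Laplace transform method of Frisch and Lloyd \cite{FrL} and Halperin \cite{Ha}. We need it for discrete signs at imaginary energy, so we give the details.

\begin{proof}[Proof of lemma \ref{airy}]
The zeros $-a_m$ of $\Ai$ are negative, with $a_m$ of order $m^{2/3}$. The Hadamard product \cite[\S9.9]{DLMF} gives
\[
-\frac{\Ai'}{\Ai}(z)=-\frac{\Ai'}{\Ai}(0)+\sum_m\Bigl(\frac1{a_m}-\frac1{z+a_m}\Bigr).
\]
Taking real parts at $z=2^{2/3}ix$ yields (1), with $b_m=2^{-2/3}a_m$.

For (2) put $\gamma(y)=\lim(2n)^{-1}\E\Lambda_y$, which exists by lemma \ref{spectral}(1). It suffices to prove that $y^{-2/3}\gamma(y)\to\Phi(x)$. Indeed, the convex functions $t\mapsto y^{-2/3}\gamma(ye^t)$ then converge to $e^{2t/3}\Phi(xe^{-t/3})$, whose derivative at $0$ is $\NN(x)$. The limit $\lim n^{-1}\E N_y$ exists by lemma \ref{spectral}(2), and it lies between the one-sided derivatives of $\gamma(ye^t)$ at $t=0$.

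Let $y\le1$. By \eqref{eq:riccati}, $z_j=r_j-1$ is a Markov chain on $\{\re z\ge0,\ |z|\le2\}$ with step $z\mapsto z/(1+z)-iy\sigma_j$. A limit of the Ces\`aro averages of its laws is stationary. Let $z$ have such a law. By \eqref{eq:det}, $\gamma(y)=\E\log|1+z|$. Put $X=\re z$. Stationarity of $\E X$ and of $\E|z|^2$ gives
\[
\E\frac{2X^2+X|z|^2-|z|^2}{|1+z|^2}=0,\qquad\E\frac{|z|^2(2X+|z|^2)}{|1+z|^2}\le y^2+2y|\bar\sigma|\,\E|z| .
\]
Recall that $1\le|1+z|\le3$. Put $\e=y^{2/3}$, $Z=z/\e$ and $\mu^2=\E|Z|^2$, and allow constants to depend on $x$. The second relation gives $\E(|Z|^2\re Z)\le C(1+\mu)$, and hence $\E(\re Z)^2\le C(1+\mu)^{2/3}$. The first then gives $\mu^2\le C(1+\mu)$. So $\mu$ is bounded. Along a subsequence $Z$ converges in law to some $Z_\infty$, and $\gamma(y)/\e\to\re\E Z_\infty$.

Put $f(t)=\E e^{-tZ_\infty}$ for $t\ge0$, and $Z_u=Z-u\e Z^2/(1+z)$ for $0\le u\le1$. Stationarity gives
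\[
\E e^{-tZ}=\E e^{-tZ_1}\,\bigl(1+\e(ixt-t^2/2)+o(\e)\bigr).
\]
Therefore, locally uniformly in $t$,
\[
\E\Bigl[\frac{tZ^2}{1+z}\int_0^1e^{-tZ_u}\,du\Bigr]=\frac{\E e^{-tZ_1}-\E e^{-tZ}}{\e}\longrightarrow\Bigl(\frac{t^2}2-ixt\Bigr)f(t).
\]
Integrate against a smooth function $\varphi$ with compact support in $(0,\infty)$. We have $\int\varphi(t)te^{-t\zeta}dt=O((1+|\zeta|)^{-2})$ for $\re\zeta\ge0$. Also $\re Z_u\ge0$ and $|Z_u|\ge|Z|/3$. So the resulting functions of $Z$ are uniformly bounded and converge locally uniformly, and we may pass to the limit. This gives $f''=(t/2-ix)f$ on $(0,\infty)$. Since $f$ is bounded and $f(0)=1$,
\[
f(t)=\frac{\Ai\bigl(2^{-1/3}(t-2ix)\bigr)}{\Ai(-2^{2/3}ix)}.
\]
Thus $\re\E Z_\infty=-\re f'(0)=\Phi(x)$ for every subsequence, as required.
\end{proof}

\end{document}
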